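\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{\LARGE\bf Completeness of $SLE$ martingales and\\ the Virasoro minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\E{{\bf E}}
\def\Prob{{\bf P}}
\def\cF{{\cal F}}
\def\cM{{\cal M}}
\def\cP{{\cal P}}
\def\qed{{\hfill\vrule height6pt width6pt depth1pt}\vskip 0.4 truecm}
\newcommand{\sect}[1]{\vskip 1.0 truecm{\bf #1}}
\newcommand{\stat}[1]{\vskip 0.4 truecm{\bf #1}}
\begin{document}
\maketitle
\vspace{-1.5 truecm}

\begin{abstract}
We determine when the Virasoro algebra generates all martingales of chordal
$SLE_\kappa$, polynomial or not. The orbit of the constant function is dense,
in any $L^q$ with $1\le q<\infty$, among the martingales which are functions of
the Loewner map, if and only if $\kappa$ is not of the form $4p/p'$ with
$p\ge3$ and $p'\ge2$ coprime. For $\kappa\le4$ every martingale is such a
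function. At the exceptional values, which include those of the Ising model,
the orbit obeys Cauchy estimates and its closure has infinite codimension.
The orbit of a single Hermite martingale is then dense.
\end{abstract}

\vskip 1.0 truecm

Most exact computations with stochastic Loewner evolutions (SLE) \cite{Sch}
start from a martingale, and conformal field theory is a rich source of them,
see e.g.\ \cite{BB2,KM}. Bauer and Bernard \cite{BB1} showed that for generic
$\kappa$ the martingales which are polynomial in the coefficients of the
Loewner map form the Virasoro orbit of the constant function. In this Letter we
ask whether this orbit accounts for arbitrary martingales, and we give the
answer for every $\kappa>0$. It does, except when the boundary field creating
the curve belongs to a minimal model.

The negative half is the harder one. At the minimal values the orbit misses
some polynomial martingales, as follows from the structure of Verma modules
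\cite{FF}. This says nothing about its closure, since the grading is not
orthogonal: the monomials $x^n$ remain complete in $L^2[0,1]$ when every second
one is removed. We shall see that the orbit behaves instead like a sparse
M\"untz system, whose closure consists of power series by the theorem of
Clarkson and Erd\H os \cite{CE}.

The closest later works are \cite{BB2} and those of Kyt\"ol\"a \cite{Ky1,Ky2},
who extended the representation to variants of SLE and studied non-generic
$\kappa$. They concern the algebraic structure of the module. Density of the
algebra of all polynomials plays a role for SLE loops in \cite{BJ} and for
signatures in \cite{CF}. We know of no earlier determination of the closure of
the orbit.

Sections 1 and 2 fix the notation and state the theorem. Its positive half is
proved in section 3. Sections 4 to 6 prepare the negative half: the second null
vector of a minimal model gives a Harnack inequality along the Loewner flow,
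which we use on hulls that almost enclose a half disc. The Cauchy estimates
follow in section 7, and their consequences in section 8.

\sect{1- Loewner maps.}
Chordal $SLE_\kappa$ started at $x\in\mathbb R$ is the flow
$$\partial_tg_t(z)=\frac2{g_t(z)-\xi_t},\qquad g_0(z)=z,\qquad
\xi_t=x+\sqrt\kappa\,B_t .$$
We run it for all complex $z$, and $x=0$ unless stated otherwise. The hulls
are $K_t$ and the filtration is ${\cal G}_t$. We put
$$Y_t(z)=g_t(z)-\xi_t=z+\sum_{n\ge1}a_nz^{1-n},\qquad a_1=-\xi_t,\quad a_2=2t .$$
Let $\Sigma_r$ be the compact set of real series of this form which are
univalent and have no zero in $|z|>r$. By the area and distortion theorems
\cite{Po}, the values omitted by $Y\in\Sigma_r$ have modulus at most $4r$, and
\begin{equation}\label{koebe}
\begin{gathered}
|a_1|\le2r,\qquad |a_n|\le r^n\quad(n\ge2),\\
|Y(z)|\ge\frac{(|z|-r)^2}{|z|},\qquad |Y'(z)|\ge1-\frac{r^2}{|z|^2}.
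\end{gathered}
\end{equation}
Let $\tau_r$ be the time at which the hull leaves the disc $|z|\le r$. By
reflection $Y_t\in\Sigma_r$ for $t\le\tau_r$, so that $\tau_r\le r^2/2$.

Let $\cF=\mathbb R[a_1,a_2,\dots]$, graded by $\deg a_n=n$. We view its
elements as functions of the formal series $Y$. For $n\ge1$ define derivations
of $\cF$, of degree $-n$, by
$$D_nY(z)=-Y(z)^{1-n},\qquad R_nY(z)=z^{1-n}\,Y'(z).$$
They generate composition on the left and on the right of $Y$, so
$[D_n,R_m]=0$. Also $[D_n,D_m]=(m-n)D_{n+m}$. A product
$D_{n_1}\cdots D_{n_k}$ is called a word of level $n_1+\dots+n_k$.
It\^o's formula reads
\begin{equation}\label{ito}
dQ(Y_t)=D_1Q(Y_t)\,d\xi_t+\hat AQ(Y_t)\,dt,\qquad
\hat A=\frac\kappa2D_1^2-2D_2 .
\end{equation}

\sect{2- Martingales and the Virasoro orbit.}
Let $V$ be the Verma module with highest weight vector $\omega$, central charge
$c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}$ and weight
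$h=\frac{6-\kappa}{2\kappa}$. The formula
$$\langle Q,\,L_{-n_1}\cdots L_{-n_k}\omega\rangle
=(D_{n_1}\cdots D_{n_k}Q)({\rm id})$$
identifies $\cF$ with the graded dual of $V$. Indeed the graded dimensions
agree, and $D_n$ is $-\partial/\partial a_n$ plus derivatives of higher index,
so these numbers determine the Taylor series of $Q$.

The Virasoro algebra acts on $\cF$ by
$\langle L_nQ,u\rangle=\langle Q,L_{-n}u\rangle$. Then $L_n=-R_n$ for $n>0$ and
$L_0=h+\deg$. Given $c$, the commutation relations determine the other
generators by induction on the degree. So this is the martingale generating
representation of \cite{BB1}, written with highest weight conventions.

Let $I\subset V$ be the submodule generated by the singular vector
$(\frac\kappa2L_{-1}^2-2L_{-2})\omega$, and let $J$ be the maximal proper
submodule. The space of polynomial martingales and the Virasoro orbit of the
constant function are
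$$\cM=\ker\hat A=I^\perp,\qquad \cP=U({\rm Vir})\cdot1=J^\perp .$$
A polynomial belongs to $\cP$ if and only if it is annihilated identically by
every combination of words which represents a vector of $J$.

We call $\kappa$ {\it minimal} if
$$\kappa=4p/p',\qquad p\ge3,\quad p'\ge2,\quad \gcd(p,p')=1,$$
and we then set $N=(p-2)(p'-1)$. Thus $\kappa=6,\,3,\,16/3$ are minimal, with
$N=1,\,3,\,4$. The values $2,\,8/3,\,4,\,8$ and the irrational numbers are not.
We use the following case of the theorem of Feigin and Fuchs \cite{FF}, which
is recalled in \cite[section 2.2]{Ky2}: {\it if $\kappa$ is not minimal, then
$J=I$; if it is, $J/I$ is irreducible and is generated by a singular vector of
level $N$.} In the second case $J/I$ is not the trivial module, so it has
infinite dimension.

We write $M_n$ for the component of degree $n$ of $M\in\cM$, and
$$\|M\|_{q,r}=\E\big[\,|M(Y_{\tau_r})|^q\,\big]^{1/q}.$$
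This increases with $r$ by optional stopping. Scaling gives
$\|M_n\|_{q,r}=r^n\|M_n\|_{q,1}$. It is a norm on $\cM$: if $Q(Y_t)$ vanishes
on $[0,\tau_r]$, so do $D_1Q$ and $\hat AQ$ by (\ref{ito}), hence so do all
words applied to $Q$, and taking $t=0$ gives $Q=0$.

Let ${\cal L}^q_T$ be the space of $L^q$ random variables which are measurable
functions of $Y_T$. We identify such a variable with the martingale on $[0,T]$
which it closes, so that $\cM\subset{\cal L}^q_T$. By the Markov property these
are the $L^q$ martingales which are functions of the current map $Y_t$. For
$\kappa\le4$ the hull is a simple curve \cite{RS}. Then $Y_T$ determines $\xi$
on $[0,T]$, and ${\cal L}^q_T$ consists of {\it all} $L^q$ martingales.
Finally, the Hermite martingale $H_n\in\cM$ is the coefficient of
$\theta^n/n!$ in $\exp(\theta\xi_t-\kappa\theta^2t/2)$.

\stat{Theorem.} {\it Let $\kappa>0$, $T>0$ and $1\le q<\infty$.\\
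i) If $\kappa$ is not minimal, $\cP$ is dense in ${\cal L}^q_T$.\\
ii) If $\kappa$ is minimal, there are $\beta=\beta(\kappa)<1$ and
$C=C(\kappa,q)$ such that
\begin{equation}\label{cauchy}
\|M_n\|_{q,r}\le C\,e^{n^\beta}\,\|M\|_{1,r}
\qquad\mbox{for all }M\in\cP,\ n\ge0,\ r>0 .
\end{equation}
Every $F$ in the closure of $\cP$ in ${\cal L}^1_T$ has a unique expansion
\begin{equation}\label{expansion}
\E[F\,|\,{\cal G}_{\tau_r}]=\sum_{n\ge0}F_n(Y_{\tau_r}),\qquad 0<r<\sqrt{2T},
\end{equation}
with $F_n\in\cP$ homogeneous of degree $n$, and it converges in $L^q$. The
closure of $\cP$ in ${\cal L}^q_T$ meets $\cM$ only in $\cP$ and has infinite
codimension.\\
iii) If $\kappa$ is minimal, the Virasoro orbit of $H_N$ is dense in
${\cal L}^q_T$.}
\vskip 0.4 truecm

The constant in (\ref{cauchy}) does not depend on the degree of $M$.

\sect{3- Completeness.}
If $\kappa$ is not minimal, then $\cP=\cM$. Part i) therefore follows from:

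\stat{Proposition 1.} {\it For every $\kappa>0$, $\cM$ is dense in
${\cal L}^q_T$.}

{\bf Proof.} Since $\hat A(a_2Q)=a_2\hat AQ+2Q$, the finite sum
$\sum_k(T-a_2/2)^k\hat A^kQ/k!$ belongs to $\cM$ for any $Q\in\cF$. At time $T$
it equals $Q(Y_T)$. So it is enough to show that $\cF$ is dense.

The Nevanlinna representation of the inverse map is
$$Y_T^{-1}(w)=w+\xi_T-\int\frac{\nu(dx)}{w-x}.$$
The measure $\nu$ is positive with mass $2T$, and its moments belong to $\cF$.
It is supported in $[-4R,4R]$, where
$R=4\max(\sqrt T,\sup_{t\le T}|\xi_t|)$ bounds the radius of $K_T$
\cite[Lemma 4.13]{La}. Consider the bounded variables
$$e^{i\theta_0\xi_T}\prod_{j=1}^k\int e^{i\theta_jx}\,\nu(dx),\qquad
k\ge0,\quad\theta_j\in\mathbb R .$$
Replacing the exponentials by their Taylor polynomials gives elements of
$\cF\otimes\mathbb C$. These are dominated by $(2T)^k\exp(4R\sum_j|\theta_j|)$,
and $R$ has Gaussian tails, so they converge in $L^q$. The limits span an
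algebra which contains $1$, is stable under conjugation and generates the
$\sigma$-field of $Y_T$. It is dense by the monotone class theorem.\qed

\sect{4- The second null vector.}
From now until the end of the proof, $\kappa$ is minimal. The only algebraic
input is a form of $C_2$-cofiniteness, a known property of minimal models
\cite{Ar}. We derive the form we need by the argument that Gorelik and Kac
\cite{GK} gave for the vacuum module.

\stat{Proposition 2.} {\it On $\cP$, every word of level $n$ is a linear
combination of $D_1^n$ and of words of level $n$ of the form
\begin{equation}\label{short}
D_{n_1}\cdots D_{n_k}D_1^\epsilon,\qquad
n_i\ge2,\quad\epsilon\in\{0,1\},\quad2k+\epsilon\le n-1 .
\end{equation}
For $n\ge N$ the term $D_1^n$ is not needed.}

{\bf Proof.} Filter $V$ by giving weight $1$ to $L_{-1}$ and weight $2$ to each
$L_{-n}$ with $n\ge2$. The associated graded space of $V/I$ is
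$\mathbb R[x_1,x_2,\dots]/(x_2-\kappa x_1^2/4)$. It is spanned by monomials of
degree at most one in $x_1$. At level $n$ the weight is at most $n$, and the
part of weight $n$ is spanned by $x_1^n$. This proves the first claim.

For $m\ge1$, $L_m$ preserves the filtration. On the graded space it induces
the derivation sending $x_n$ to $(m+n)x_{n-m}$ if $n\ge m+2$ and to $0$
otherwise, because the other commutators lower the weight. Write the symbol of
the singular vector of level $N$ as a polynomial $\chi(x_1,x_3,x_4,\dots)$.
Suppose that its variable of highest index is $x_n$ with $n\ge3$. Then
$L_{n-2}$ sends it to
$(2n-2)\frac\kappa4x_1^2\,\partial\chi/\partial x_n\ne0$, which is impossible.
So $\chi$ is a multiple of $x_1^N$. Hence for $n\ge N$ the vector
$L_{-1}^n\omega$ has weight at most $n-1$ modulo $J$.\qed

Each word (\ref{short}) contains some $D_m$ with $m\ge3$, so it annihilates
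$\mathbb R[a_1,a_2]$. Since $D_1^NH_N=N!$, we see that $H_N\notin\cP$. As
$J/I$ is irreducible, the only submodules of $\cM$ are $0$, $\cP$ and $\cM$.
So $H_N$ generates $\cM$, and part iii) follows from Proposition 1.

For $N=1$ the space $\cP$ consists of the constants and (\ref{cauchy}) is
trivial. In sections 5 to 7 we assume $N\ge2$. Constants $C$ may change from
line to line and depend only on $\kappa$, unless stated otherwise.

\sect{5- Enclosing a disc.}
We need a lower bound on the probability that the hull screens the disc
$\Delta=\{|z|\le1-\eta\}$ from infinity without touching it.

\stat{Proposition 3.} {\it Let $\eta$ be small and $\Lambda\ge\eta^{-64}$. For
SLE started at $-1$ there are a stopping time $\sigma$ and an event
${\cal E}\in{\cal G}_\sigma$ of probability at least $e^{-C\Lambda}$ with the
following properties. No point with $\big||z|-1\big|\ge\eta$ is swallowed by
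time $\sigma$, and
\begin{equation}\label{energy}
\int_0^\sigma\frac{dt}{\min_\Delta|Y_t|^2}\le C\Lambda .
\end{equation}
On ${\cal E}$ one also has $\max_\Delta|Y_\sigma|\le e^{-\Lambda}$.}

{\bf Proof.} We first follow the unit circle. Its driving function is
$w_t=2-3\sqrt{1-2t}$, see \cite{KNK}. Differentiation shows that the
corresponding flow is $g^0_t=Y^0_t+w_t$, with
$$Y^0_t=\frac{2u}{s^2(u+s)},\qquad s=(1-2t)^{-1/4},\quad
u^2=m^2+s^2-1,\quad m=\frac{1+z}{1-z},$$
where ${\rm Re}\,u$ has the sign of ${\rm Re}\,m$. Let $t_1$ be the time at
which $s=\eta^{-2}$. For $t\le t_1$ and $|z|\le1-\eta/2$ we have
$$\eta/8\le{\rm Re}\,m\le|m|\le4/\eta,\qquad
\eta/8\le|u|\le2\eta^{-2},\qquad s\le|u+s|\le3\eta^{-2}.$$
Moreover
\begin{equation}\label{arc}
(Y^0_t)'=\frac{4m}{su(u+s)^2(1-z)^2},\qquad
Y^0_t=\frac1{s^2}\Big(1+\frac{m^2-1}{(u+s)^2}\Big).
\end{equation}
Hence $|Y^0_t|$ and $|(Y^0_t)'|$ are at least $\eta^{10}$ there. By
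(\ref{koebe}) the same holds for $|z|\ge1+\eta/2$.

Our first requirement is that $|\xi_t-w_t|<\eta^{32}$ for $t\le t_1$. By the
Cameron--Martin formula and the small ball estimate for Brownian motion, it has
probability at least $\exp(-C\eta^{-64})$. For $\big||z|-1\big|\ge\eta$ write
$g_t(z)=g^0_t(\zeta_t)$. Loewner's equation becomes
$$(g^0_t)'(\zeta_t)\,\dot\zeta_t
=\frac2{g^0_t(\zeta_t)-\xi_t}-\frac2{g^0_t(\zeta_t)-w_t}.$$
While the requirement holds and $|\zeta_t-z|\le\eta/2$, this gives
$|\dot\zeta_t|\le4\eta^2$. So $\zeta_t$ stays within $\eta/2$ of $z$, and
$|Y_t(z)|\ge\eta^{10}/2$. By (\ref{arc}) and (\ref{koebe}),
$$Y_{t_1}=\eta^4\big(1+O(\eta^2)\big)\ \mbox{ on }\Delta,\qquad
|Y_{t_1}|\ge\eta^2/6\ \mbox{ on }|z|\ge1+\eta .$$

We now close the gap. Put $X_t=Y_t(0)$ and $v=\int_{t_1}^tX^{-2}dt$. In the
time $v$, the process $\log X$ is a Brownian motion with variance $\kappa$ and
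drift $2-\kappa/2$. Our second requirement is that
$|\log(X/X_{t_1})+v|<1$ for $v\le\Lambda$. Its conditional probability is at
least $e^{-C\Lambda}$.

For $z\in\Delta$, and as long as $|Y_t(z)/X_t-1|\le1/2$,
$$\frac d{dv}\log|Y_t(z)-X_t|=-2\,{\rm Re}\,\frac{X_t}{Y_t(z)}\le-\frac43 .$$
So $|Y_t(z)/X_t-1|\le C\eta^2e^{-v/3}$, and this quantity never reaches $1/2$.
This stage lasts a time $\int X^2dv=O(\eta^8)$, during which
$\xi_t-\xi_{t_1}=\int2X\,dv-X_t+X_{t_1}=O(\eta^4)$. Hence
$|Y_t|\ge\eta^2/7$ on $|z|\ge1+\eta$.

Let $\sigma$ be the first time at which a requirement fails or $v=\Lambda$, and
let ${\cal E}$ be the event that $v$ reaches $\Lambda$. The two stages
contribute at most $2\eta^{-20}$ and $4\Lambda$ to (\ref{energy}). On
${\cal E}$ we have $\max_\Delta|Y_\sigma|\le\frac32X_\sigma\le e^{-\Lambda}$.\qed

\sect{6- A Harnack inequality.}
Let $\ell$ be a large integer, which will bound the degree of our polynomials.
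Put $\gamma=1/(20N^2)$ and $\alpha=1-\gamma/2$, and set
$$\eta=\ell^{-\gamma},\qquad\Lambda=\ell^\alpha,\qquad\rho=1+4\eta,$$
$$\lambda=\ell\eta^{-7},\qquad\lambda_*=\lambda\eta^{-2N-1},\qquad
\mu^2=\lambda_*^{N/(N+1)}.$$
Then $\Lambda\ge\eta^{-64}$ and $\mu^2\le\eta\ell=o(\Lambda)$.

For $Q\in\cF$ let ${\bf s}(Q;Y)$ be the vector with components
$$\lambda^{-k}\rho^{\,n_1+\dots+n_k}\,(R_{n_1}\cdots R_{n_k}Q)(Y),\qquad
k\ge0,\quad n_i\ge1 .$$
Finitely many of them are non-zero. Let $S(Q;Y)$ be its Euclidean norm. We have
$S(Q;Y)\ge|Q(Y)|$. If $Q\neq0$, some component is a non-zero constant, so
$S(Q;Y)>0$.

For a real series $f=\sum_{n\ge1}f_nz^{1-n}$, holomorphic for $|z|\ge\rho$, put
$R_f=\sum f_nR_n$ and $\|f\|=\max_{|z|=\rho}|f|$. By Parseval's formula
$\sum f_n^2\rho^{-2n}\le\|f\|^2$. The Cauchy--Schwarz inequality in the last
index, or in the first one, gives
\begin{equation}\label{letter}
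S(R_fQ;Y)\le\lambda\|f\|\,S(Q;Y),\qquad
|\partial_f\,{\bf s}(Q;Y)|\le\lambda\|f\|\,S(Q;Y).
\end{equation}
Here $\partial_f$ is the derivative in the direction $\delta Y=fY'$.

At a given $Y$, the derivation $D_n$ is $\partial_f$ with $f=-Y^{1-n}/Y'$. For
$Y\in\Sigma_{1+2\eta}$, (\ref{koebe}) gives $|Y|\ge\eta^2$ and $|Y'|\ge\eta$ on
$|z|\ge\rho$. Since $D_n$ commutes with the $R_m$, we obtain
\begin{equation}\label{tip}
S(D_nQ;Y)\le\lambda_*\,S(Q;Y),\qquad n\le N+1,\quad Y\in\Sigma_{1+2\eta}.
\end{equation}
This holds for all polynomials. On $\cP$ the null vectors improve the rate
$\lambda_*>\ell$ to $\mu^2=o(\ell)$, and this is where minimality enters. Let
$\Psi(M;Y)$ be the Euclidean norm of
$${\bf x}(Y)=\big(\mu^{-j}\,{\bf s}(D_1^jM;Y)\big)_{0\le j<N}.$$
By (\ref{tip}), $S\le\Psi\le\ell^CS$ on $\Sigma_{1+2\eta}$.

\stat{Proposition 4.} {\it Let $M\in\cP$ be non-zero. On $\Sigma_{1+2\eta}$,
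\begin{equation}\label{grad}
|D_1{\bf x}|\le C\mu\,|{\bf x}|,\qquad|\hat A{\bf x}|\le C\mu^2\,|{\bf x}|.
\end{equation}
For SLE started in $[-1,1]$, any stopping time $\sigma\le\tau_{1+2\eta}$ and
any real $q$ with $|q|\ge1$,
\begin{equation}\label{harnack}
\E\big[\Psi(M;Y_\sigma)^q\big]\le e^{Cq^2\mu^2}\,\Psi(M;Y_0)^q .
\end{equation}}

{\bf Proof.} Let $U$ be a word (\ref{short}) of level $n\le N+1$. By
(\ref{tip}), and since $\mu\le\lambda_*^{1/2}$,
$$S(UM;Y)\le\lambda_*^k\,\mu^\epsilon\,\Psi(M;Y)
\le\lambda_*^{(n-1)/2}\,\Psi(M;Y)\le\mu^n\,\Psi(M;Y).$$
For $U=D_1^n$ with $n<N$, the bound $\mu^n\Psi$ holds by definition. By
Proposition 2 it holds, up to a constant, for all words of level $n\le N+1$.
The words $D_1^{j+1}$, $D_1^{j+2}$ and $D_2D_1^j$ give (\ref{grad}).

By (\ref{ito}) and (\ref{grad}), the drift of $|{\bf x}(Y_t)|^q$ is at most
$Cq^2\mu^2|{\bf x}(Y_t)|^q$. So $e^{-Cq^2\mu^2t}|{\bf x}(Y_t)|^q$ is a positive
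supermartingale up to time $\tau_{1+2\eta}\le1$.\qed

The proof applies in any filtration for which $\xi$ is a Brownian motion.

\sect{7- Cauchy estimates.}
We first bound $\Psi$ by an $L^1$ norm. Once the hull screens $\Delta$, the
$R_n$ act on $Y_t$ as deformations of the hull, up to a very small error. Such
deformations change the law of SLE by a controlled density.

\stat{Proposition 5.} {\it Let $\ell$ be large and let $M\in\cP$ have degree at
most $\ell$. Let $\Gamma(M)=\E|M(Y_{\tau_{1+2\eta}})|$ for SLE started at $-1$.
Then
$$\Psi(M;z+1)\le e^{C\Lambda}\,\Gamma(M).$$}

{\bf Proof.} Assume $M\ne0$ and write $\Psi_0=\Psi(M;z+1)$. Take $\sigma$ and
${\cal E}$ from Proposition 3, and let $\overline\E$ be the expectation
conditional on ${\cal E}$.

{\it a) Deforming the hull.} Let $\phi=z+O(1)$ be a real series which is
univalent on $|z|>1-2\eta$, satisfies $|\phi(z)-z|\le\eta$ there, and fixes
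$-1$. For $t\le\sigma$ the hulls $\phi(K_t)$ grow from $-1$ inside the disc of
radius $1+2\eta$. Let $\tilde g_t$, $\tilde\xi_t$ and $\tilde Y_t$ be the
corresponding objects. By reflection,
$\phi_t=\tilde g_t\circ\phi\circ g_t^{-1}$ is univalent outside $g_t(\Delta)$.

We use the transformation rule of Lawler, Schramm and Werner
\cite[section 5]{LSW}, see also \cite[section 4.6]{La}. The Loewner time of
$\phi(K_t)$ is $\int_0^t\phi_s'(\xi_s)^2ds$, one has
$\tilde\xi_t=\phi_t(\xi_t)$, and
$$d\tilde\xi_t=\phi_t'(\xi_t)\,(d\xi_t-b_t\,dt),\qquad
b_t=\Big(3-\frac\kappa2\Big)\frac{\phi_t''(\xi_t)}{\phi_t'(\xi_t)} .$$
Bieberbach's inequality gives $|b_t|\le C/\min_\Delta|Y_t|$, so
$\int_0^\sigma b_t^2dt\le C\Lambda$ by (\ref{energy}).

Let $\Prob_\phi$ be the Girsanov measure which gives $\xi$ the drift $b$ up to
time $\sigma$. Under $\Prob_\phi$, and after a time change, $\tilde Y_\sigma$
is an SLE started at $-1$ and stopped no later than $\tau_{1+2\eta}$. The
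second moment of $d\Prob/d\Prob_\phi$ is at most $e^{C\Lambda}$. Hence, for
${\cal G}_\sigma$-measurable $F\ge0$ and uniformly in $\phi$,
\begin{equation}\label{compare}
\overline\E[F]\le e^{C_1\Lambda}\,\E_\phi[F^2]^{1/2}.
\end{equation}
Apply this to $F=\Psi(M;\tilde Y_\sigma)^{\pm q_0}$, with $q_0=10C_1+1$. By
(\ref{harnack}), Jensen's inequality and $\mu^2=o(\Lambda)$,
\begin{equation}\label{twosided}
e^{-\Lambda/5}\,\Psi_0\le\overline\E\,\Psi(M;\tilde Y_\sigma)
\le e^{\Lambda/5}\,\Psi_0 .
\end{equation}
Next, $\E_\phi|M(\tilde Y_\sigma)|\le\Gamma(M)$ by optional stopping, and
$\E_\phi|M(\tilde Y_\sigma)|^3\le e^\Lambda\Psi_0^3$ by (\ref{harnack}).
Interpolating the second moment between these two in (\ref{compare}) gives
\begin{equation}\label{first}
\overline\E\,|M(\tilde Y_\sigma)|\le e^{C\Lambda}\,\Gamma(M)^{1/4}\,\Psi_0^{3/4}.
\end{equation}

{\it b) Screening.} We have
$\tilde Y_\sigma=\Theta\circ Y_\sigma\circ\phi^{-1}$, where
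$\Theta(w)=\phi_\sigma(w+\xi_\sigma)-\tilde\xi_\sigma$. The map $\Theta$ is
univalent outside $Y_\sigma(\Delta)$ and fixes $0$. On ${\cal E}$ it thus
belongs to $\Sigma_{e^{-\Lambda}}$, and (\ref{koebe}) gives
$|\Theta(w)-w|\le3e^{-\Lambda}$ for $|w|\ge2e^{-\Lambda}$.

If $|z|\ge1+3\eta$, then $|\phi^{-1}(z)|\ge1+2\eta$ and
$|Y_\sigma(\phi^{-1}(z))|\ge\eta^2/2$. Therefore
$$|\tilde Y_\sigma-Y_\sigma\circ\phi^{-1}|\le3e^{-\Lambda}
\qquad\mbox{on }|z|\ge1+3\eta .$$
Along the segment joining these two series, Cauchy's inequality gives
$|Y'|\ge\eta/2$ on $|z|\ge\rho$. So the tangent vector is $fY'$ with
$\|f\|\le6e^{-\Lambda}/\eta$. By (\ref{letter}) and Gronwall's lemma, the
values of $M$ at the two ends differ by at most
$C\lambda\eta^{-1}e^{-\Lambda}\,\Psi(M;\tilde Y_\sigma)$. With (\ref{twosided})
and (\ref{first}), this yields
\begin{equation}\label{Z}
\overline\E\,|M(Y_\sigma\circ\phi^{-1})|\le Z\equiv
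e^{C\Lambda}\,\Gamma(M)^{1/4}\,\Psi_0^{3/4}+e^{-\Lambda/2}\,\Psi_0 .
\end{equation}

{\it c) Taking derivatives.} The derivation $\tilde R_n=R_n+R_{n+1}$
corresponds to the vector field $(1+z)z^{-n}\partial_z$, whose flow $\psi^n_s$
fixes $-1$. For $n_1+\dots+n_k\le\ell$, consider
$$M(Y_\sigma\circ\psi^{n_1}_{s_1}\circ\dots\circ\psi^{n_k}_{s_k})
=\big(e^{s_1\tilde R_{n_1}}\cdots e^{s_k\tilde R_{n_k}}M\big)(Y_\sigma).$$
This is a polynomial of total degree at most $\ell$ in the $s_i$. Restrict it
to the box $|s_i|\le\eta(1-3\eta)^{n_i}/(2\ell)$. In the region
$|z|\ge1-3\eta$, each flow then moves points by at most $\eta/\ell$. So the
inverse of the composed map is a map $\phi$ as in a), and (\ref{Z}) holds at
every point of the box.

Let $\Pi$ be a polynomial of total degree at most $\ell$, and let $[\Pi]$ be
the mean of $|\Pi|$ over $[-1,1]^k$. Expand $\Pi$ in products of Legendre
polynomials $P_d$. Since $|P_d|\le1$ and $|P_d'(0)|\le d$,
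$$|\partial_1\cdots\partial_k\Pi(0)|
\le e^{\eta\ell}\Big(\sum_{d\ge1}d(2d+1)e^{-\eta d}\Big)^k[\Pi]
\le e^{\eta\ell}(C\eta^{-3})^k\,[\Pi].$$
We rescale the box, apply this bound and use Fubini's theorem. Inserting the
factor $e^{5\eta(\ell-\sum n_i)}\ge1$, we get
$$\overline\E\,|\tilde R_{n_1}\cdots\tilde R_{n_k}M(Y_\sigma)|
\le e^{10\eta\ell}\,Z\prod_{i=1}^k\big(C\ell\eta^{-4}e^{-5\eta n_i}\big).$$
This also holds when $\sum n_i>\ell$, since the left side then vanishes.

On polynomials, $R_n=\sum_{j\ge0}(-1)^j\tilde R_{n+j}$. So the same bound holds
for the $R_n$, with $\eta^{-5}$ in place of $\eta^{-4}$. Now bound $S$ by the
sum of the moduli of the components, and use
$\sum_{n\ge1}\rho^ne^{-5\eta n}\le1/\eta$:
$$\overline\E\,S(M;Y_\sigma)
\le e^{10\eta\ell}Z\sum_{k\ge0}\big(C\ell\eta^{-6}/\lambda\big)^k
\le2e^{10\eta\ell}Z .$$
The lower bound in (\ref{twosided}), for $\phi={\rm id}$, then gives
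$\Psi_0\le\ell^Ce^{\Lambda/5+10\eta\ell}Z\le e^{\Lambda/4}Z$. The second term
of $Z$ is absorbed in the left side. What remains is
$\Psi_0^{1/4}\le e^{C\Lambda}\Gamma(M)^{1/4}$.\qed

We now move the starting point back to the centre of the disc.

\stat{Proposition 6.} {\it For $1\le q<\infty$ there is $C=C(\kappa,q)$ such
that, for all $\ell\ge1$, all $M\in\cP$ of degree at most $\ell$ and all $n$
and $r$,
\begin{equation}\label{weak}
\|M_n\|_{q,r}\le e^{C\ell^\alpha}\,\|M\|_{1,r}.
\end{equation}}

{\bf Proof.} We may assume that $\ell$ is large. Start SLE at $0$, and let
$\theta$ be the exit time of $\xi$ from $(-1,1)$. The event
${\cal E}'=\{\theta\le1/\Lambda,\ \xi_\theta=-1\}$ has probability at least
$e^{-C\Lambda}$. On it, $|g_\theta(z)-z|\le4/(\eta\Lambda)\le\eta/2$ for
$|z|\ge1+\eta$, and $Y_{\theta+t}=\hat Y_t\circ g_\theta$ with $\hat Y$ an
independent SLE started at $-1$. As long as the hull of $\hat Y$ stays in the
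disc of radius $1+2\eta$, that of $Y$ stays in the disc of radius $1+3\eta$.

Put $M^t(Y)=M(Y\circ g_t)$. This polynomial has degree at most $\ell$. It
belongs to $\cP$, because composition on the right commutes with the $D_n$.
Optional stopping gives
$$\E\big[{\bf 1}_{{\cal E}'}\,\Gamma(M^\theta)\big]\le\|M\|_{1,1+3\eta}.$$
We have $\partial_tM^t=R_{f_t}M^t$ with $f_t=2/(z-\xi_t)$, and
$\|f_t\|\le1/\eta$ for $t\le\theta$. By (\ref{letter}) and Gronwall's lemma,
on ${\cal E}'$,
$$\Psi(M;z+1)\le e^{\lambda/(\eta\Lambda)}\,\Psi(M^\theta;z+1)
\le e^{\Lambda}\,\Psi(M^\theta;z+1).$$
Integrating the first bound of (\ref{grad}) along $z+s$, $0\le s\le1$, gives
$\Psi(M;{\rm id})\le e^{C\mu}\Psi(M;z+1)$. With Proposition 5, these
inequalities yield
$$\Psi(M;{\rm id})\le e^{C\Lambda}\,\|M\|_{1,1+3\eta}.$$

At the identity, $R_{n_1}\cdots R_{n_k}$ only sees the component of degree
$\sum n_i$. So $S(M_n;{\rm id})\le S(M;{\rm id})$. Applying (\ref{harnack}) to
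$M_n\in\cP$, we find
$$\|M_n\|_{q,1}\le e^{Cq\mu^2}\ell^C\,\Psi(M;{\rm id}).$$
As $(1+3\eta)^n\le e^\Lambda$ for $n\le\ell$, this proves (\ref{weak}) for
$r=1+3\eta$. Scaling gives all $r$, since $\cP$ is graded.\qed

It remains to remove the dependence on $\ell$. Fix $\beta\in(\alpha,1)$ and an
integer $L$ with $L^{\beta-1}\le1/4$. Let $M\in\cP$ with $\|M\|_{1,1}=1$. Let
$n$ be an index achieving the maximum
$$b=\max_j\,e^{-j^\beta}\|M_j\|_{q,1}.$$
For a constant $n_0$ to be chosen, put
$$m=\max(n,n_0),\qquad\ell=Lm,\qquad r=\exp(-m^{\beta-1}/2).$$
Then $\|M_n\|_{q,r}\ge b\,e^{n^\beta/2}$. For $j>\ell$ we have
$j^\beta\le jm^{\beta-1}/4$, so
$$\sum_{j>\ell}\|M_j\|_{1,r}\le b\sum_{j>\ell}e^{-jm^{\beta-1}/4}
\le4bm\,e^{-m^\beta/4}.$$
Apply (\ref{weak}) to the truncation $\sum_{j\le\ell}M_j\in\cP$. Since
$\|M\|_{1,r}\le1$, we obtain
$$b\,e^{n^\beta/2}\le e^{C(Lm)^\alpha}\big(1+4bm\,e^{-m^\beta/4}\big).$$
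Because $\beta>\alpha$, we can choose $n_0=n_0(\kappa,q)$ so that the right
side is at most $e^{C(Lm)^\alpha}+b/2$. Then
$b\le2\exp\big(C(Lm)^\alpha-n^\beta/2\big)$, which is bounded independently of
$n$. This is (\ref{cauchy}) at radius $1$, and scaling gives all radii.

\sect{8- The closed orbit and the SLE state.}
We now finish the proof of ii). Let $M^{(k)}\in\cP$ converge to $F$ in
${\cal L}^1_T$, and put $R=\sqrt{2T}$. Since $\tau_R\le T$, the sequence is
Cauchy for $\|\cdot\|_{1,R}$. By (\ref{cauchy}), each component $M^{(k)}_n$
converges, in a finite dimensional space, to some $F_n\in\cP$. Moreover
$$\|M^{(k)}_n\|_{q,r}\le C\,e^{n^\beta}(r/R)^n\,\sup_k\E|M^{(k)}(Y_T)| .$$
For $r<R$ we may therefore pass to the limit term by term, which gives
(\ref{expansion}).

By scaling, the series (\ref{expansion}) has the law of
$\sum_nr^nF_n(Y_{\tau_1})$, a power series in $r$ with values in $L^1$. So an
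expansion in homogeneous elements of $\cM$ which vanishes for all small $r$ has
all its terms equal to zero. This proves uniqueness. It also shows that if
$F\in\cM$, then the $F_n$ are its homogeneous components, so that $F\in\cP$.

The closure of $\cP$ in ${\cal L}^q_T$ is contained in its closure in
${\cal L}^1_T$, so it too meets $\cM$ only in $\cP$. Finally $\cM/\cP$ is the
graded dual of $J/I$, which has infinite dimension. The theorem is proved.\qed

For the Ising value $\kappa=3$, for instance, the martingale
$H_3=\xi_t^3-9t\xi_t$ lies at a positive $L^1$ distance from the orbit of the
constant function. Its own orbit approximates every martingale.

The result can be restated in the group theoretical language of
\cite{BB1,BB2}. There the process is lifted to a state $G_t|\omega\rangle$ in
the completion of the irreducible module $V/J$, characterized by
$\langle M,G_t\omega\rangle=M(Y_t)$ for $M\in\cP$. Consider the map
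$$f\ \longmapsto\ \E\big[\,f(Y_T)\,G_T|\omega\rangle\,\big]$$
on bounded measurable functions, taken modulo null sets. By the theorem and
the Hahn--Banach theorem, it is injective exactly when $\kappa$ is not minimal.
At every minimal value its kernel has infinite dimension, so there are
infinitely many independent ways of reweighting the law of $Y_T$ which leave
the mean state unchanged. For $\kappa=6$ this is evident, because the module is
trivial. For the other minimal values our argument proves that such weights
exist, but it does not exhibit one.

\end{document}
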